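# The $x^{2/3}$ ceiling on carrier mediated ferromagnetism and the optimal acceptor level in the V-J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Is there an intrinsic limit to the Curie temperature of a diluted magnetic semiconductor? Which acceptor level comes closest to it? For the V-J model the known answers are numerical, and they rest on an effective Heisenberg Hamiltonian treated in a local random phase approximation. Here both questions are addressed in the dilute limit, for the model itself and with proofs. For hopping $t$, impurity concentration $x$ and at most one hole per impurity, we show that $k_BT_C\le Ct\,x^{2/3}$ for all $V$ and $J$. The bound drops when the impurities scatter non-resonantly, and it drops exponentially for a partly filled deep level. These results hold for classical spins, isotropic or not. For Ising spins we also prove ferromagnetic order at a temperature $c\,t\,x^{2/3}/k_B$. In that case the exponent $2/3$ is exact, and the best acceptor level lies within $Ct\,x^{2/3}$ of the band edge.

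**Résumé.** Nous démontrons que la température de Curie du modèle V-J dilué est au plus d'ordre $t\,x^{2/3}$. Pour des spins d'Ising cet ordre de grandeur est atteint, et il ne l'est que pour un niveau résonant avec le bord de bande.

## I. Introduction

The V-J model describes holes in a single band that feel a potential $V$ and an exchange field $J$ on randomly placed magnetic impurities. Bouzerar and Bouzerar [1,2] found that its Curie temperature $T_C$ is largest at an intermediate acceptor binding energy $E_b$. At $x=0.05$ the maximum is about 125 K, at $E_b\approx0.1$ eV, which is close to the Mn level in GaAs. They computed pair couplings numerically and treated the resulting Heisenberg model in the self-consistent local random phase approximation. This leaves open whether the maximum belongs to the model itself, how it moves with $x$, and whether other parameters could do much better.

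Earlier work falls into two groups.

(i) Approximate and numerical studies include Zener mean field theory [3], dynamical mean field theory [4,5], Monte Carlo simulations [6] and polaron percolation [7]. The last gives an exponentially small $T_C$ for localized carriers. Recent treatments still use mean field theory or model pair couplings [8,9]. The closest precursor of our ceiling is the spin-wave estimate of Schliemann *et al.* [10]. It gives $k_BT_C\lesssim\epsilon_F(p/x)^{1/3}$ for a homogeneous, fully polarized gas of hole density $p$, which is of order $t\,x^{2/3}$ when $p\sim x$. Its authors call it a rough bound, and it includes no acceptor states.

(ii) Rigorous studies concern undiluted lattices. For the Falicov-Kimball model, Kennedy and Lieb [11] proved order at half filling. Freericks, Lieb and Ueltschi [12] proved that a domain wall costs kinetic energy in proportion to its area. That mechanism also drives our lower bound.

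We know of no earlier proof of a ceiling, or of ferromagnetism, for the diluted V-J Hamiltonian. Section II states the results and reduces the absence of order to a percolation problem. Section III proves the upper bounds, and Sec. IV constructs the ordered phase.

## II. Percolation treatment of the exact V-J Hamiltonian

### A. Model and results

Each site of a simple cubic torus $\Lambda'$ belongs to the impurity set $I$ independently with probability $x$. The one-hole Hamiltonian and the grand potential of the holes are

$$h=-t\Delta+\sum_{i\in I}|i\rangle\langle i|\otimes\Big(V+\tfrac12JS\,\mathbf n_i\cdot\boldsymbol\sigma\Big),\qquad F=-\beta^{-1}\,\mathrm{Tr}\ln\big(1+e^{-\beta(h-\mu)}\big).\tag{1}$$

Here $\Delta$ is the lattice Laplacian, so energies are measured from the band edge. The unit vectors $\mathbf n_i$ have weight $e^{-\beta F}$ times a single-spin law that is even under $\mathbf n\to-\mathbf n$. The uniform law gives the Heisenberg spins of Ref. [1], and $\mathbf n_i=\pm\hat z$ gives Ising spins.

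The two spin channels of an impurity have potentials $-U_\pm$, with $U_\pm=-V\pm|J|S/2$. Let $g$ be the Green's function of $-\Delta$ on $\mathbb Z^3$. It obeys $0<g(y)\le C/(1+|y|)$ and $|\nabla g(y)|\le C/(1+|y|)^2$ [13]. An isolated impurity binds a hole, with binding energy $E_b$, when $U_+>U_c=t/g(0)\approx3.957\,t$. The scattering lengths $a_\pm$ are given by

$$\frac1{4\pi a_\pm}=\frac t{U_c}-\frac t{U_\pm}.$$

Freeze the spins outside a cube $\Lambda$ along $+z$, and write $\mathbb E$ for the disorder average. The spontaneous magnetization is

$$\mathcal M=\limsup_{\Lambda\to\infty}\ \limsup_{\Lambda'\to\infty}\ \frac1{x|\Lambda|}\,\mathbb E\Big\langle\sum_{i\in I\cap\Lambda}n_i^z\Big\rangle .$$

The hole density $p$ is the lower limit of the mean number of holes per site. Fix $0<\kappa\le1$. We define $T_C$ as the supremum of the temperatures at which $\mathcal M>0$ for some $\mu$ with $p\le\kappa x$. The positive constants $C,c$ may change from line to line and depend at most on $\kappa$.

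**Theorem 1.** For $x\le x_0(\kappa)$, all $V,J$ and every even single-spin law:

- (a) $k_BT_C\le Ct\,x^{2/3}$.
- (b) $k_BT_C\le Ct\,x^{2/3}\,\big[x^{1/3}(1+|a_+|+|a_-|)\big]^{1/26}$.
- (c) If $\kappa<1$ and $U_+>U_c$, then $k_BT_C\le Ct\,x^{2/3}\exp\!\big[-c\,x^{-1/3}\min(1,\sqrt{E_b/t})\big]$.

Above these temperatures, with no spins frozen, $\mathbb E|\langle\mathbf n_y\cdot\mathbf n_{y'}\rangle|$ decays exponentially in $|y-y'|$. Spin glass order is therefore excluded too.

**Theorem 2.** For Ising spins, $J\ne0$ and $x\le x_0(\kappa,J)$, there is a $V$ for which $k_BT_C\ge c\,t\,x^{2/3}$.

**Corollary.** For Ising spins, $J\neq0$, $\kappa<1$ and small $x$,

$$c\,t\,x^{2/3}\le\sup_Vk_BT_C\le C\,t\,x^{2/3}.$$

Every $V$ that gives at least half of the supremum has $|U_+-U_c|\le Ct\,x^{1/3}$. If it binds a hole, then $E_b\le Ct\,x^{2/3}$.

Indeed, (b) forces one of $U_\pm$ to lie within $Ct\,x^{1/3}$ of $U_c$, and (c) bounds $E_b$. The channel cannot be $U_-$, because $U_+=U_-+|J|S$ would then give a deep level.

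From now on $t=k_B=1$. Distances are taken in the maximum norm, and the sides of $\Lambda$, $\Lambda'$ and all tiles are powers of two. We write $|\nabla\zeta|^2(y)=\frac12\sum_{y'\sim y}(\zeta_y-\zeta_{y'})^2$. We often use the localization identity, valid for real $\zeta$:

$$\langle\zeta\psi,h\zeta\psi\rangle=\mathrm{Re}\langle\zeta^2\psi,h\psi\rangle+D_\zeta(\psi),\qquad|D_\zeta(\psi)|\le\langle\psi,|\nabla\zeta|^2\psi\rangle.\tag{2}$$

### B. Reduction to percolation

Let $r_0$ be the largest power of two not exceeding $\varepsilon x^{-1/3}$, where $\varepsilon$ is a small constant. Put $r_k=2^kr_0$ and order the sites in any way. Let $\Psi_{i,k}$ be the change of $\beta F$ when impurity $i$ is added to the system made of the earlier impurities within distance $r_k$ of $i$. Put $\Phi_{i,0}=\Psi_{i,0}$ and $\Phi_{i,k}=\Psi_{i,k}-\Psi_{i,k-1}$. Telescoping gives the exact formula

$$\beta F=\text{const}+\sum_{i\in I}\sum_{k\ge0}\Phi_{i,k}.$$

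Each $\Phi_{i,k}$ depends only on the impurities and spins in the cube of radius $r_k$ around $i$. By time reversal, it is unchanged when all these spins are reversed. Define

$$q_k=\sup_{i,\Lambda'}\ \mathbb E\Big[\min\big(1,\,2\max_{\rm spins}|\Phi_{i,k}|\big)\,\Big|\,i\in I\Big].$$

**Lemma 1.** Suppose that $14^3xr_0^3\sum_k64^kq_k\le\frac12$ and that $q_k$ decays exponentially in $2^k$. Then $\mathcal M=0$ and correlations decay exponentially.

*Proof.* We use a random cluster representation (see Ref. [14] for such methods). Write $e^{-\Phi}=e^{-\max\Phi}(1+w)$ with $w\ge0$. Given the spins, declare each cube open independently with probability $w/(1+w)\le\min(1,2\max|\Phi|)$.

Given the open cubes, the spin weight is $\prod_{\rm open}w$. It is invariant under reversal of any cluster of overlapping open cubes that contains no frozen spin. Hence $|\langle n_y^z\rangle|$ and $|\langle\mathbf n_y\cdot\mathbf n_{y'}\rangle|$ are bounded by connection probabilities.

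The open cubes are dominated by *active* cubes. These are chosen, given $I$, independently with probability $\min(1,2\max|\Phi_{i,k}|)$. After the disorder average, disjoint cubes are active independently, each with probability at most $xq_k$.

Suppose that active cubes connect $y$ to distance $D$. Selecting cubes greedily by size gives a disjoint subfamily whose triples cover the connection. So there is a chain of disjoint active cubes whose successive triples intersect and whose radii sum to at least $D/6$. Given a cube of index $k$, the next one, of index $k'$, has at most $14^3r_0^3\,8^k8^{k'}$ possible centres. The connection probability is therefore at most

$$e^{-D/\xi}\sum_{m\ge1}\Big(14^3xr_0^3\sum_k64^kq_k\,e^{6r_k/\xi}\Big)^m,$$

and the series converges for large $\xi$. ∎

Since $xr_0^3\le\varepsilon^3$, the main task is to bound $\sum_k64^kq_k$ by a constant independent of $\varepsilon$.

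## III. Curie temperature vs acceptor level: upper bounds

### A. Locality of the exchange

We first locate $\mu$. The impurity term in Eq. (1) has rank at most $2|I|$, and every level below $\mu$ is at least half occupied. Hence $p\ge c\min(\mu,1)^{3/2}-x$ for $\mu>0$. Thus $p\le x$ implies $\mu\le Cx^{2/3}\le r_0^{-2}$ for small $\varepsilon$.

For $k\ge1$, $\Phi_{i,k}$ is a double difference of four grand potentials. Write $G_{ab}=(h_{ab}-\mu-i\omega)^{-1}$. The index $a=0,1$ records the presence of impurity $i$, and $b=0,1$ that of the impurities beyond $r_{k-1}$. The operator

$$\mathcal R=(G_{11}-G_{01})-(G_{10}-G_{00})$$

has rank at most 4. With $\omega_n=(2n+1)\pi T$, the product formula for $\cosh$ gives

$$\ln(1+e^{-\beta\epsilon})=\ln2-\frac{\beta\epsilon}2+\sum_{n\ge0}\int_{\omega_n}^\infty\Big(\frac2\omega-2\,\mathrm{Im}\frac1{\epsilon-i\omega}\Big)d\omega .$$

Only the last term survives in the double difference. At most $\omega/\pi T$ of the $\omega_n$ lie below any $\omega\ge\pi T$. With $u=\omega r_0^2$ and $\tau=Tr_0^2$ we obtain

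$$|\Phi_{i,k}|\le\frac C\tau\int_\tau^\infty\omega\|\mathcal R\|\,du.\tag{3}$$

The right side decreases with $T$, so it is enough to bound it at the claimed threshold.

**Lemma 2.** Let $\mu\le r_0^{-2}$ and $\lambda=\min(1,\sqrt{\max(-\mu,0)})$. Outside a set of disorder configurations of probability $Ce^{-c2^k}$, and for all spins,

$$\omega\|\mathcal R\|\le16\times\begin{cases}\exp[-c\,2^k\min(u,\sqrt u)]&\text{if }\omega\le12,\\ \exp[-c\,2^k\lambda r_0]&\text{if }\lambda r_0\ge1,\ u\ge e^{-\lambda r_0/16},\\ (1+\omega/12)^{-r_{k-1}/2}&\text{for all }\omega.\end{cases}$$

*Proof.* We use Combes-Thomas weights [15], made constant near the impurities so that $V$ and $J$ drop out.

*Step 1: weights.* Let $A$ be a real function with $A(i)=0$ and $A=D$ on the far impurities. Suppose that $B_\pm=e^{\mp A}he^{\pm A}-h$ satisfy $\|B_\pm G_{ab}\|\le\frac12$. The potential of impurity $i$ lives where $A=0$, so the resolvent identity gives

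$$(G_{1b}-G_{0b})e^{A}=(G_{1b}-G_{0b})(1+B_+G_{0b})^{-1}.$$

This has norm at most $4/\omega$. In the same way $\|(G_{a1}-G_{a0})e^{D-A}\|\le4/\omega$. Using the first bound on $\{A>D/2\}$ and the second on its complement, we get

$$\omega\|\mathcal R\|\le16e^{-D/2}.\tag{4}$$

The choice $A=\ln(1+\omega/12)\min(|y-i|,r_{k-1})$ has $\|B_\pm\|\le\omega/2$. This proves the third line.

*Step 2: choice of $A$.* Call a bond free if both its ends are within $3r_0$ of one impurity. Let $d_0(y)$ be the least number of non-free bonds on a path from $i$ to $y$. Let $D_0$ be the minimum of $d_0$ over $|y-i|\ge r_{k-1}-r_0$.

Take $A(y)$ to be $\theta\le1$ times the average of $\min(d_0,D_0)$ over the cube of radius $r_0$ around $y$. Then $D=\theta D_0$, the increments of $A$ are at most $\theta$, and $|\Delta A|\le C\theta/r_0$. Moreover $A$ is constant within $2r_0$ of each impurity.

To bound $D_0$, tile the torus by cubes of side $r_0$, and call a tile empty if no impurity lies within $5r_0$ of it. A path counted in $D_0$ visits a self-avoiding chain of $m\ge2^{k-1}-2$ adjacent tiles. It uses at least $r_0$ non-free bonds near each empty tile, and each bond is counted at most 64 times. There are at most $6^m$ chains. For a given chain, the probability that half of its tiles are not empty is at most $2^m(C\varepsilon^3)^{cm-C}$. For small $\varepsilon$, it follows that $D_0\ge cr_k$ except with probability $Ce^{-c2^k}$.

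*Step 3: admissible slopes.* Put $d=\min(\mathrm{dist}(y,I),r_0)$ and $\chi=\sinh(\lambda d/4)/\sinh(\lambda r_0/4)$, read as $d/r_0$ when $\lambda=0$. Then

$$|\nabla\chi|^2\le\tfrac12\lambda^2\chi^2+Cr_0^{-2}e^{-\lambda r_0/4}.$$

Let $\psi=G_{ab}v$, so that $\|\psi\|\le\|v\|/\omega$. Since $\chi$ vanishes on $I$, Eq. (2) gives

$$\|\nabla(\chi\psi)\|^2+\tfrac12\lambda^2\|\chi\psi\|^2\le Cr_0^{-2}e^{-\lambda r_0/4}\|\psi\|^2+\|v\|\,\|\chi\psi\|.$$

Since $\chi=1$ wherever $A$ varies,

$$\|B_\pm\psi\|\le C\theta\|\nabla(\chi\psi)\|+C(\theta^2+\theta/r_0)\|\chi\psi\|.$$

Together these give $\|B_\pm G_{ab}\|\le C[\theta(r_0^{-1}+\sqrt\omega)+\theta^2]/\omega$. So $\theta r_0=c\min(u,\sqrt u)$ is admissible, and Eq. (4) gives the first line.

Now let $\lambda r_0\ge1$ and $\theta\le\lambda$. Use $\|v\|\|\chi\psi\|\le\lambda^2\|\chi\psi\|^2/4+\|v\|^2/\lambda^2$. This yields

$$\|B_\pm G_{ab}\|\le C\theta\big[e^{-\lambda r_0/8}/(\omega r_0)+1/\lambda\big].$$

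So $\theta=c\lambda$ is admissible for $u\ge e^{-\lambda r_0/16}$, which gives the second line. ∎

### B. Proof of Theorem 1

By the third line of Lemma 2, frequencies $\omega>12$ contribute at most $C\tau^{-1}e^{-c2^kr_0}$ to Eq. (3).

**Part (a).** For $\tau\ge1$, the first line gives $q_k\le Ce^{-c2^k}$. Lemma 1 applies once $\varepsilon$ is small enough.

**Part (c).** Let $\lambda r_0\ge1$ and $\tau=e^{-c_1\lambda r_0}$, with $c_1\le1/16$. The first two lines bound the integrand of Eq. (3) by $C\exp[-c2^k(\lambda r_0+\sqrt u)]$ for $\omega\le12$. For small $c_1$ we again get $q_k\le Ce^{-c2^k}$. Combined with part (a), this excludes order whenever

$$\tau\ge3e^{-c_1\lambda r_0}.\tag{5}$$

It remains to show that $\mu\le-E_b/4$. By part (a) we may assume $T\le Cx^{2/3}$ and that $E_b/x^{2/3}$ is large.

Choose $r=c\,x^{-1/3}$ so that, on average, a fraction $(1+\kappa)/2$ or more of the impurities have no other impurity within $3r$. Cut off the normalized bound state of each of these at radius $r$. By Eq. (2), the discarded part has squared norm at most $C/(E_br^2)$. The remaining part has energy below $-E_b/2$.

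These trial states have separated supports, so on average $h$ has at least $(1+\kappa)x/2$ levels per site below $-E_b/2$. If $\mu>-E_b/4$, their occupations exceed $1-e^{-E_b/4T}$, and then $p>\kappa x$. Hence $\mu\le-E_b/4$, and Eq. (5) gives (c).

**Part (b).** Let $\alpha=(1+|a_+|+|a_-|)/r_0$. By part (a) we may assume that $\alpha$ is small. Put $\tau=\alpha^{1/26}$ and $r_*=\tau^4r_0$. If $\mu<-r_*^{-2}$, then $\lambda r_0\ge\tau^{-4}$ and Eq. (5) applies. So let $|\mu|\le r_*^{-2}$.

Except with probability $C\tau^{12}$, no other impurity lies within $2r_*$ of $i$. Let $\tilde g$ be $g(\cdot-i)$, smoothly cut off at radius $r_*$. For $\omega\le r_*^{-2}$,

$$(h_{0b}-\mu-i\omega)\tilde g=\delta_i+v,\qquad\|\tilde g\|^2\le Cr_*,\qquad\|v\|^2\le Cr_*^{-3}.$$

Thus $G_{0b}\delta_i=\tilde g-G_{0b}v$, and the same holds for the adjoint. It follows that

$$\|G_{0b}\delta_i\|,\ \|G_{0b}^\dagger\delta_i\|\le\frac{C}{\omega r_*^{3/2}},\qquad\|G_{0b}(i,i)-g(0)\|\le\frac C{\omega r_*^3}.$$

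The t-matrix of impurity $i$ built with $g(0)$ has eigenvalues $4\pi a_\pm$. So the true t-matrix has norm at most $C\alpha r_0$ whenever $\alpha r_0/(\omega r_*^3)$ is small. Consequently

$$\omega\|\mathcal R\|\le\frac{C\alpha r_0}{\omega r_*^3}=\frac{C\tau^{14}}u .$$

When that ratio is not small, the same bound follows from $\omega\|\mathcal R\|\le4$.

Use this bound for $u\le\tau^{-8}$ and Lemma 2 for larger $u$. The result is $q_k\le C\tau^{12}+Ce^{-c2^k}$, so the indices with $2^k\le\tau^{-2}$ contribute at most $C$ to $\sum64^kq_k$.

For $2^k>\tau^{-2}$, Lemma 2 alone gives $q_k\le C\tau^{-1}e^{-c2^k\tau}\le C2^{k/2}e^{-c2^{k/2}}$. These terms also sum to at most $C$, and Lemma 1 applies. ∎

## IV. Ferromagnetism near the binding threshold

For Ising spins $\sigma_i=\pm1$, the holes split into two species $s=\pm$. Species $s$ feels $-U_+$ where $\sigma_i=s$ and $-U_-$ on the other impurities.

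We choose parameters for which each species is confined to its own domains. Removing a domain wall then merges two Fermi seas and lowers the energy. This is the input for a Peierls argument.

### A. Parameters and the averaged potential

We fix, in this order, a small absolute constant $b$ and large numbers $R$, $n$, $\nu_0$. Put $E=16^n$. Let $\ell$ be the power of two for which $\nu=x\ell^3\in[\nu_0,8\nu_0)$.

Throughout this section lengths are in units of $\ell$, energies are in units of $t/\ell^2$, and $\int=\ell^{-3}\sum$. The impurity density is then $\nu$. The symbol $o(1)$ refers to $\nu_0\to\infty$ at fixed $R,n$, uniformly in large $\ell$. The constants $C,c$ do not depend on $R,n,\nu_0,\ell$.

Choose

$$a=\frac E{4\pi\nu},\qquad\mu=1-E,\qquad T=\nu^{-2},$$

and choose $V$ so that $a_+=-a\ell$. In the original units $T=\nu^{-8/3}\,t\,x^{2/3}$, so it suffices to prove $\mathcal M>0$ and $p\le\kappa x$.

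Let $U'$ be the strength whose scattering length is $-a\ell/\nu$. Both $U_+$ and $U'$ tend to $U_c$ as $x\to0$. Since $J\neq0$, we have $U_-<U'$ for small $x$.

Write $H_s=h_s-\mu$ and $Q_s(\psi)=\langle\psi,(H_s+2)\psi\rangle$.

Tile space by *blocks* of side $R$, and by *cells* with mean impurity number $N\in[\nu^{1/12},8\nu^{1/12})$. Put $r=\nu^{-5/6}$. A block is *defective* if either of the following holds:

- one of its impurities has another within distance $3r$;
- the impurity number of one of its cells differs from $N$ by more than $N^{2/3}$.

This has probability at most $CR^3(\nu^2r^3+\nu e^{-cN^{1/3}})=o(1)$. The *clean region* consists of the sites at distance at least 1 from all defective blocks. Let $\rho_s(y)$ be the fraction of impurities with spin $s$ in the cell of $y$.

Let $\tilde g$ be the rescaled Green's function, smoothly cut off between the radii $r/2$ and $r$. Then $-\Delta\tilde g=\delta-w$, with $\int w=1$ and $|w|\le Cr^{-3}$. For species $s$ define

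$$f=1+4\pi\sum_ia_i\,\tilde g(\cdot-i)\ \ge1.$$

The sum runs over the non-defective blocks, with $a_i=a$ if $\sigma_i=s$ and $a_i=a/\nu$ otherwise.

The next lemma is a lattice form of the law of large numbers for point scatterers [16]. We write $ff'$ for the product of $f$ over the two ends of a bond.

**Lemma 3.** If $\psi=f\varphi$ is supported in the clean region, then

$$Q_s(\psi)\ge\frac12\int\Big(ff'|\nabla\varphi|^2+[1+E(1-\rho_s)]\,|\varphi|^2\Big),\qquad\int(f^2-1)|\varphi|^2\le CE\nu^{-1/6}Q_s(\psi).\tag{6}$$

Let $\varphi_0$ be a fixed smooth function. Let $\zeta$ be a cutoff equal to 1 near its support, and supported well inside a clean region where all spins equal $s$. Then for every $\psi$,

$$\langle\psi,(H_s+1)f\varphi_0\rangle=-\langle\psi,\Delta\varphi_0\rangle+o(1)\,Q_s(\zeta\psi)^{1/2}.\tag{7}$$

*Proof.* Replace $U_-$ by $U'$. This lowers $h_s$ and changes nothing in Eq. (7). By the definition of the scattering lengths, $h_sf=-\mathcal W$ in the clean region, where $\mathcal W=4\pi\sum a_iw(\cdot-i)$. Hence

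$$\langle f\varphi_1,h_sf\varphi_2\rangle=\int ff'\,\nabla\bar\varphi_1\cdot\nabla\varphi_2-\int f\mathcal W\bar\varphi_1\varphi_2 .$$

Near an impurity, $f^2-1\le Car/(|y-i|+1/\ell)^2$. Hardy's inequality therefore gives $\int(f^2-1)|\varphi|^2\le C(a/r)\|\varphi\|_{H^1}^2$, and $a/r\le E\nu^{-1/6}$.

Let $\langle\varphi\rangle$ be the mean of $\varphi$ over a tripled cell. By the Sobolev and Hölder inequalities, the integral of $|\varphi-\langle\varphi\rangle|^2$ over a cube of radius $r$ in it is at most $Cr^2\int_{\rm tripled\ cell}|\nabla\varphi|^2$. Replacing $\varphi_1,\varphi_2$ by such means thus costs a factor controlled by $Na/r=o(1)$. Also $f=1+o(1)$ on the support of $\mathcal W$. This gives

$$\int f\mathcal W\bar\varphi_1\varphi_2=\int E\rho_s\bar\varphi_1\varphi_2+o(1)\|\varphi_1\|_{H^1}\|\varphi_2\|_{H^1}.$$

Since $H_s+2=h_s+E+1$, Eq. (6) follows.

For Eq. (7), write $\zeta\psi=f\varphi$ and use $\rho_s=1$. The remaining error is bounded by Cauchy-Schwarz:

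$$\int(ff'-1)|\nabla\varphi||\nabla\varphi_0|\le\Big(\int(ff'-1)|\nabla\varphi_0|^2\Big)^{1/2}\Big(\int ff'|\nabla\varphi|^2\Big)^{1/2}=o(1)\,Q_s(\zeta\psi)^{1/2}.\qquad∎$$

Lemma 3 gives a counting bound. For $M\ge1$, the form $Q_s$ restricted to a clean cube of side at least 1 has at most $CM^7$ levels below $M$ per unit volume. For $M\le\nu^{1/7}$, Eq. (6) reduces this to the count $CM^{3/2}$ for the Laplacian. For larger $M$, the impurities are a perturbation of rank at most $C\nu\le CM^7$ per unit volume.

The same count holds on the whole torus once the impurities in defective blocks are removed. On average they number $o(1)\nu$ per unit volume. So the mean hole density is at most $C+o(1)\nu$, and **$p\le\kappa x$** for large $\nu_0$.

### B. Cost of a cut

Let $(\epsilon_k,\psi_k)$ be the eigenpairs of $H_s$. Put $W_k=1$ for $\epsilon_k\le1$ and $W_k=e^{-\beta\epsilon_k/2}$ otherwise.

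**Lemma 4.** Let $0\le\zeta\le1$ and $|\nabla\zeta|\le C$. Suppose that $\zeta$ is supported in a union $Z$ of unit cubes whose triples are clean. Then, whatever lies outside,

$$\sum_kW_k\big[Q_s(\zeta\psi_k)+\|1_Z\psi_k\|^2\big]\le C|Z|.$$

The levels with $\epsilon_k>1$ contribute only $o(1)|Z|$.

*Proof.* Let $P=1(H_s\le M)$ with $M\ge1$. Let $N_j$ be the trace of $P$ over the cube of side $3-2^{1-j}$ concentric with a given unit cube of $Z$. Take a cutoff $\zeta_j$ between the cubes $j$ and $j+1$. Equation (2) and the counting bound give, for any $M'\ge1$,

$$M'(N_j-CM'^7)\le\mathrm{Tr}\,(H_s+2)\zeta_jP\zeta_j\le C_1M4^jN_{j+1}.$$

With $M'=2^{15}C_1M4^j$ this becomes $N_j\le CM^72^{14j}+2^{-15}N_{j+1}$. Iterate until $2^j$ is of order $\ell$, where $N_j\le C\ell^3$. The result is $N_0\le CM^7$. Summing over unit energy windows and using Eq. (2) proves the lemma. ∎

For $0\le\gamma\le1$ let $\mathcal F_H(\gamma)=\mathrm{Tr}\,H\gamma-T\,\mathrm{Tr}\,\mathsf s(\gamma)$, where $\mathsf s(\gamma)=-\gamma\ln\gamma-(1-\gamma)\ln(1-\gamma)$. Its minimum $F(H)$ is attained at the Fermi matrix $(1+e^{\beta H})^{-1}$. Let $\gamma_s$ be the Fermi matrix of $H_s$.

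Let $\vartheta\in[0,\pi/2]$ be supported in the clean region, and put $\chi=\cos\vartheta$. Then

$$\mathcal F_{H_s}(\chi\gamma_s\chi)\le F(H_s)+C\sum_kW_k\big\langle\psi_k,(\vartheta^2+|\nabla\vartheta|^2)\psi_k\big\rangle.\tag{8}$$

For the energy, add the identities (2) for $\cos\vartheta$ and $\sin\vartheta$, and use $H_s\ge-2$ on the clean region. For the entropy, concavity gives $\mathrm{Tr}\,\mathsf s(\chi\gamma_s\chi)\ge\mathrm{Tr}\,\chi^2\mathsf s(\gamma_s)$. Both the occupation and the entropy of level $k$ are at most $CW_k$.

A cut at a single length scale need not be cheap, so we average over $n$ scales. Let $m_j(y)$ be the mean of $\rho_+-\rho_-$ over the cube of side $2^{-j}$ centred at $y$. Define

$$\Theta=\frac1n\sum_{j=n+1}^{2n}\mathrm{clip}(m_j/0.9),\qquad X_s=\{s\Theta>0.9\},$$

where clip truncates to $[-1,1]$.

**Lemma 5.** On functions supported in the clean region, $|\nabla\Theta|^2+1_{\{s\Theta<1\}}\le(C/n)\,Q_s$.

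*Proof.* Let $Y_j=\{sm_j\le0.95\}$. If a tile of side $2^{-j}$ meets $Y_j$, then $1-\rho_s$ has mean at least $c$ on its triple. Poincaré's inequality, Eq. (6) and $E\ge4^j$ then give $4^j1_{Y_j}\le CQ_s$.

Next, $|\nabla\Theta|\le(C/n)\sum_j2^j1_{Y_j}$, and $(\sum_j2^j1_{Y_j})^2\le4\sum_j4^j1_{Y_j}$. Finally, $\{s\Theta<1\}\subset\bigcup_jY_j$. Summing over $j$ proves the claim. ∎

Tile space by cubes of side $b$. Give such a cube the *label* $s$ if $X_s$ covers at least 99% of it. Since $X_s\subset\{-s\Theta<1\}$, Lemma 5 and Poincaré's inequality give $\|\psi\|^2\le C(b^2+1/n)\,Q_{-s}(\psi)$ on clean cubes labelled $s$. We fix $b$ so that, for large $n$,

$$Q_{-s}(\psi)\ge100\|\psi\|^2\quad\text{if $\psi$ is supported in clean cubes labelled }s.\tag{9}$$

### C. Gain from merging two Fermi seas

**Lemma 6.** Let $H$ be the operator $H_+$ of some spin configuration. Let $0\le\gamma'\le1$ commute with multiplication by a function $\Sigma(y)=\pm1$. Suppose that there are $K$ boxes, each made of one or two adjacent $b$-cubes, such that:

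- their mutual distances exceed $2R$;
- the $R$-neighbourhood of each is clean and contains only $+$ spins;
- each sign of $\Sigma$ occupies at least 0.1% of each box.

Then, for large $R$, $\mathcal E:=\mathcal F_H(\gamma')-F(H)\ge cR^{-6}K$.

*Proof.* Let $\gamma$ be the Fermi matrix of $H$ and put $Y=\gamma'-\gamma$. The relative entropy inequality of Ref. [17] states that $\mathcal E\ge\mathrm{Tr}\,[H\coth(\beta H/2)\,Y^2]$, and this is at least $\mathrm{Tr}\,|H|Y^2$. Put $P_-=1(H<-\frac12)$ and $P_+=1(H>1)$. In Hilbert-Schmidt norm,

$$\|YP_-\|_2^2+\|P_+Y\|_2^2\le2\mathcal E.\tag{10}$$

For each box take a normalized bump $\varphi_0$ that is smooth on the scale $R$ and supported within $R/2$ of the box. Let it equal a constant $cR^{-3/2}$ on the box.

*The bump lies below the Fermi level.* Let $\Pi=1-P_-$. Apply Eq. (7) with $\psi=\Pi(H+1)^{-1}f\varphi_0$. Both $\|\psi\|$ and $\|H\psi\|$ are at most $2\|\Pi f\varphi_0\|$. By Eq. (2), $Q_+(\zeta\psi)\le C\|\Pi f\varphi_0\|^2$. Hence $\|\Pi\varphi_0\|\le2\|\Pi\Delta\varphi_0\|+o(1)$. Repeating the argument with $\Delta\varphi_0$ gives

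$$\|\Pi\varphi_0\|\le4\|\Delta^2\varphi_0\|+o(1)\le CR^{-4}.\tag{11}$$

*The bump multiplied by $\Sigma$ does not.* Averaging over pairs of sites in the box gives a shift $v_0$ with $\int|\Sigma(y+v_0)-\Sigma(y)|\ge c$. Here and below both points lie in the box. Split $v_0$ monotonically into at most $C/\xi$ steps of length at most $\xi$. For one step $v$ we have $\int|\Sigma(y+v)-\Sigma(y)|^2\ge c\xi$.

Let $\psi=(1-P_+)\Sigma\varphi_0$, and let $\zeta$ be a unit-scale cutoff around the box. Lemma 4 and Cauchy-Schwarz give $Q_+(\zeta\psi)\le C$. By Eq. (6), on the box $\psi$ is within $o(1)$ of a function with $H^1$ norm at most $C$. Comparing $\Sigma\varphi_0$ with its shift by $v$, we find

$$c\,\xi^{1/2}R^{-3/2}\le2\|P_+\Sigma\varphi_0\|+C\xi+o(1).$$

Taking $\xi$ to be a small multiple of $R^{-3}$ gives $\|P_+\Sigma\varphi_0\|\ge cR^{-3}$.

*Conclusion.* Since $\Sigma$ commutes with $\gamma'$,

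$$P_+\Sigma\varphi_0=P_+\Sigma(1-\gamma')\varphi_0+P_+\gamma'\Sigma\varphi_0 .$$

The norms of $(1-\gamma)P_-$ and $P_+\gamma$ are at most $e^{-\beta/2}$. With Eq. (11) we get

$$cR^{-3}\le\|YP_-\varphi_0\|+\|P_+Y\Sigma\varphi_0\|+CR^{-4}.$$

The $K$ bumps are orthonormal, and so are their products with $\Sigma$. Squaring, summing over the boxes and using Eq. (10) proves the lemma. ∎

### D. Removal of a contour

A block is *regular* if no defective block lies within $10R$ of it. It is an *$s$-block* if it is regular and all $b$-cubes within $2R$ of it are labelled $s$. All other blocks are *incorrect*.

Two blocks are neighbours if they touch. A *contour* $\Gamma$ is a connected component of incorrect blocks. Let $|\Gamma|$ be its number of blocks, and $K_d$ the number of defective ones. Any defective block within $10R$ of $\Gamma$ belongs to $\Gamma$.

Far from $\Lambda$ the incorrect blocks are just the irregular ones, and these do not percolate. We discard the event that a contour near $\Lambda$ extends over a quarter of the torus. Its probability vanishes as $\Lambda'\to\infty$.

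In each component $O$ of the complement of a finite connected set of blocks, the blocks touching that set form a connected set [18]. For a contour they therefore share a sign $s_O$.

Every $(-)$-block lies in $\Lambda$, and so does anything enclosed by such blocks. We treat the case in which the exterior sign is $+$. In the other case the contour and its surrounding layer lie in $\Lambda$, and the same construction applies with the signs exchanged.

**The cut.** Let $d(y)$ be the distance to $\Gamma$, and $e(y)$ the distance to its defective blocks. Define

$$Z_1=\{d\le R,\ e\ge2R\},\qquad Z_2=\{2R\le e\le3R\},\qquad Z_3^s=\{R/2\le d\le R\}\cap\bigcup_{s_O=-s}O .$$

With $[Z]=\max(0,1-\mathrm{dist}(\cdot,Z))$, put

$$\vartheta_s=\frac\pi2\max\Big([Z_1]\min\big(1,10(1-s\Theta)\big),\ [Z_2],\ [Z_3^s]\Big),\qquad\chi_s=\cos\vartheta_s .$$

Then $\chi_s$ vanishes on $Z_2$, on $Z_3^s$, and on $Z_1\setminus X_s$.

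By Lemmas 4 and 5, the first entry of the maximum costs at most $CR^3|\Gamma|/n$ in Eq. (8). By Lemma 4, the second costs at most $CR^3K_d$.

For the third, let $\mathcal O$ be the $R/2$-neighbourhood of $Z_3^s$. It is clean and covered by cubes labelled $-s$. The function $\zeta=\sinh\mathrm{dist}(\cdot,\mathcal O^c)$ satisfies $|\nabla\zeta|^2\le4(\zeta^2+1)$. For $\epsilon_k\le1$, Eqs. (2) and (9) give

$$100\|\zeta\psi_k\|^2\le7\|\zeta\psi_k\|^2+4\|[\mathcal O]^{1/2}\psi_k\|^2(1+o(1)).$$

So these states are exponentially small in $R$ near $Z_3^s$. With Lemma 4, the total cost of the cut is at most

$$CR^3\big(1/n+e^{-cR}+o(1)\big)|\Gamma|+CR^3K_d.\tag{12}$$

**The new configuration.** We define spins $\sigma'$, and give each surviving orbital $(y,s)$, meaning one with $\chi_s(y)>0$, a new species $s'$.

| Zone | New spin | New species |
|---|---|---|
| Islands, $e\le5R/2$ | $\sigma_y$ | $s$ |
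| Outer part of $O$, $d>3R/4$ | $s_O\sigma_y$ | $s_Os$ |
| Core, all other sites | $+$ | $+$ |

No frozen spin is changed. Three further properties hold.

1. The relabelling is one-to-one, because in the core at most one species survives at each site.
2. Neighbouring surviving orbitals of the same old species get the same new species. Indeed, nothing survives at the edge of an island, and only species $s_O$ survives at the edge of the outer zone.
3. No surviving orbital has its potential raised. In the core every impurity now acts with $-U_+$, and elsewhere the potential is unchanged.

Transport $\bigoplus_s\chi_s\gamma_s\chi_s$ by this relabelling. Its entropy is unchanged. Its energy does not increase, since it has no matrix elements between different old species. Then drop the matrix elements between different new species. This preserves the energy and cannot lower the entropy.

The resulting $+$ block $\gamma'$ commutes with the function $\Sigma$ that records the old species at each site. In the core we may take $\Sigma=s$ on $X_s$, and choose it freely elsewhere.

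**The gain.** Within $2R$ of each regular block of $\Gamma$ there is an unlabelled $b$-cube, or a pair of adjacent $b$-cubes with opposite labels. In either case we can arrange that each sign of $\Sigma$ fills at least 0.1% of this box.

All blocks within $2R$ of every cube of the box are incorrect, and they are connected to the given block. The box is also at distance at least $7R$ from any defective block. Its $R$-neighbourhood therefore lies in the core and is clean.

At least $|\Gamma|-CK_d$ blocks of $\Gamma$ are regular. We can thus select $K\ge c(|\Gamma|-CK_d)$ boxes that satisfy the hypotheses of Lemma 6.

Compare that lemma with Eq. (12). Choose $R$ large, then $n$, then $\nu_0$. There is an $\varepsilon_1(R)>0$ such that

$$F(\sigma')\le F(\sigma)-cR^{-6}|\Gamma|\qquad\text{whenever }K_d\le\varepsilon_1|\Gamma|.\tag{13}$$

### E. Proof of Theorem 2

Given $\Gamma$, the configuration $\sigma$ is determined by $\sigma'$, the signs $s_O$, and the old spins in the core. This leaves at most $e^{C\nu R^3|\Gamma|}$ possibilities. Since $\beta=\nu^2$, Eq. (13) shows that a given set $\Gamma$ with $K_d\le\varepsilon_1|\Gamma|$ is a contour with thermal probability at most $e^{-\nu|\Gamma|}$.

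Defects have probability $o(1)$ and are independent beyond neighbouring blocks. So the disorder probability of $K_d>\varepsilon_1|\Gamma|$ is at most $o(1)^{|\Gamma|}$.

A block that is not a $+$-block belongs to a contour or is enclosed by one. There are at most $C^k$ such contours with $k$ blocks. Summing over $k$, each block of $\Lambda$ is a $+$-block with probability $1-o(1)$.

In a $+$-block the mean of $\Theta$ exceeds $0.88$. Since $|\mathrm{clip}(m/0.9)-m|\le0.1$, the spins of the block sum to at least $0.7\,\nu R^3$ for large $n$ and $\nu_0$. By Cauchy-Schwarz, the other outcomes contribute $o(1)\nu R^3$ to the average. Hence $\mathcal M\ge\frac12$. ∎

## V. Conclusions

The dilute V-J model has an intrinsic ceiling $k_BT_C\le Ct\,x^{2/3}$, which no choice of $V$ or $J$ can exceed. It is the temperature at which the thermal wavelength of a hole equals the impurity spacing. Only impurities that are resonant with the band edge can approach it. For Ising spins the ceiling is reached up to a constant, so the maximum of $T_C$ as a function of the acceptor level is a property of the exact model.

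These scales agree with the numerical results of Ref. [1]. For $t=0.7$ eV and $x=0.05$ one has $t\,x^{2/3}\approx95$ meV. The optimum found there is $E_b\approx0.1$ eV, with $k_BT_C\approx0.11\,t\,x^{2/3}$. If that prefactor persisted, room temperature would require $x\approx0.19$. This last figure is an extrapolation and not a theorem.

The results have the following limits.

- The constants are not numerically useful at $x=0.05$, and we do not expect the exponent $1/26$ to be optimal.
- The ordered phase is constructed for Ising spins, at a hole density well below $x$. For isotropic Heisenberg spins only the upper bounds are proved.
- As in the V-J calculations of Ref. [1], the spins are classical, there is one band, and the holes do not interact with each other.
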